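\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{On global regularity for one-dimensional systems of\\ variational wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one-dimensional systems of variational wave equations with positive energy and characteristic speeds of constant multiplicity. We prove that all smooth initial data, of any size, have global smooth solutions if and only if every characteristic family is linearly degenerate. When this condition fails, we also decide whether blowup can be stable in $C^1\times C^0$. It can if some family that is not linearly degenerate has multiplicity one or two. In all other cases, generic data in $C^1\times C^0$ have global $C^1$ solutions. The proof uses energy estimates with weights built from the solution, a topological argument, and an averaged system for rapidly oscillating data.\\
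\emph{keywords}: Variational wave equations; linear degeneracy; global existence; blowup.\\
\emph{2020 MSC}: 35L72; 35L52; 35B44.
\end{abstract}

\section{Introduction and main result}

In \cite{GHZ}, Glassey, Hunter and Zheng proved that smooth solutions of the variational wave equation
\begin{equation}\label{scalar}
u_{tt}-c(u)(c(u)u_x)_x=0
\end{equation}
can develop infinite derivatives when $c$ is not constant. Wave maps also have a Lagrangian that is quadratic in the derivatives, but in one space dimension they remain smooth for all time, by a theorem of Gu \cite{Gu}. The aim of this paper is to determine which systems of this type behave in the first way and which in the second.

The general class was introduced by Hunter and Saxton \cite{HS}. Using formal geometrical optics, Al\`i and Hunter \cite{AH} defined genuinely nonlinear and linearly degenerate characteristics for it. The rigorous theory has mostly concerned \eqref{scalar} and models of nematic liquid crystals. Global conservative weak solutions were constructed by Bressan and Zheng \cite{BZ} for \eqref{scalar}, and by Zhang and Zheng \cite{ZZ} for a nematic system. For singularities of a nematic system see Chen and Zheng \cite{CZ}, and for the structure of generic singularities see \cite{BC,CCS}. Recent results on related scalar equations are due to Sugiyama \cite{S1,S2}. To our knowledge, it has remained open whether linear degeneracy is sufficient, or necessary, for global regularity of a general system.

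Sufficiency is the analogue, for variational wave equations, of Majda's conjecture on totally linearly degenerate hyperbolic systems \cite[p.~89]{Majda}. It is not a consequence of a general principle: a counterexample to Majda's conjecture in three dimensions has recently been announced \cite{GLTY}. Linear degeneracy also does not imply the null condition, since the square of one wave may still force a wave of another family. Thus the question is nontrivial even for small data.

Let $u=u(t,x)$ take values in $\R^n$, and let
\begin{equation}
\mathcal L=\tfrac12u_t\cdot g(u)u_t+u_t\cdot b(u)u_x-\tfrac12u_x\cdot h(u)u_x .
\end{equation}
Here $g,b,h$ are smooth and bounded $n\times n$ matrix functions, and $g,h$ are symmetric and uniformly positive definite. We study the Cauchy problem
\begin{gather}
(gu_t+bu_x)_t+(b^Tu_t-hu_x)_x=\partial_u\mathcal L,\label{EL}\\
t=0:\quad u=u_0,\quad u_t=u_1.\label{data}
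\end{gather}
Put $\beta=(b+b^T)/2$. The characteristic speeds are the roots of $\det(\lambda^2g-2\lambda\beta-h)=0$. They are the eigenvalues of
\[
\mathcal A(u)(p,q)=\big(g^{-1}(2\beta p-hq),\,-p\big),
\]
which is symmetric for the inner product $p\cdot gp'+q\cdot hq'$ on $\R^{2n}$. Hence they are real, and they are clearly nonzero and bounded. We always assume that they have \emph{constant multiplicity}. This means that the distinct speeds are smooth functions
\[
\lambda_1(u)<\dots<\lambda_m(u),
\]
with multiplicities $d_1,\dots,d_m$ independent of $u$.

Since $\R^n$ is contractible, there are smooth $n\times d_i$ matrices $r_i(u)$ such that the columns of $(-\lambda_ir_i,r_i)$ form an orthonormal basis of the $i$-th eigenspace of $\mathcal A$. The $r_i$ are bounded. Set
\begin{equation}
a_i(u)=r_i^T\nabla\lambda_i\in\R^{d_i}.
\end{equation}
As in \cite{AH}, the $i$-th family is called \emph{linearly degenerate} if $a_i\equiv0$. Our result is stated in terms of the number
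\begin{equation}
d_*=\min\{d_i:\ a_i\not\equiv0\},
\end{equation}
where $d_*=\infty$ if all families are linearly degenerate.

We next fix the unknowns and the energy. Define $v=(v_1,\dots,v_m)$, with $v_i\in\R^{d_i}$, by
\begin{equation}\label{decomp}
u_x=\sum_ir_iv_i,\qquad u_t=-\sum_i\lambda_ir_iv_i ,
\end{equation}
so that $|v|^2=u_t\cdot gu_t+u_x\cdot hu_x$. Write
\[
D_i=\partial_t+\lambda_i(u)\partial_x,\qquad w_i=\Big(\sum_{j\ne i}|v_j|^2\Big)^{1/2}.
\]
The integral curves of $D_i$ are the $i$-characteristics. Let $\Lambda=1+\sup_{i,u}|\lambda_i|$. For $K>0$ we use
\begin{gather*}
\Delta_K=\{t\ge0,\ |x|\le K-\Lambda t\},\qquad \E=\int_{-K}^K|v(0,x)|^2dx,\\
\|(u_0,u_1)\|_K=\sup_{|x|\le K}\big(|u_0|+|u_0'|+|u_1|\big).
\end{gather*}
A smooth datum is \emph{regular on $\Delta_K$} if it has a smooth solution on this closed triangle. We shall see that otherwise the solution stays bounded while its first derivatives blow up in $\Delta_K$.

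Our main result is the following.

\begin{thm}\label{main}
Assume that the speeds of \eqref{EL} have constant multiplicity.

{\rm(i)} If $d_*=\infty$, then \eqref{EL}--\eqref{data} has a unique smooth solution on $[0,\infty)\times\R$ for all $u_0,u_1\in C^\infty(\R)$. On each $\Delta_K$,
\begin{equation}\label{bound}
|u-u_0(K)|\le C_0(K\E)^{1/2},\qquad |v|\le Ce^{C\E t}\Big(\E+\sup_{|x|\le K}|v(0,x)|\Big).
\end{equation}
Here $C_0$ depends only on the system, and $C$ also depends on an upper bound for $|u|$ on $\Delta_K$.

{\rm(ii)} If $d_*<\infty$, there is $\bar u\in\R^n$ with the following property. For every small $\varepsilon>0$, some datum
\[
u_0\equiv\bar u,\qquad u_1\in C_c^\infty((0,1)),\qquad \|u_1\|_{C^k}\le C_k\varepsilon\quad(k\ge0)
\]
is not regular on $\Delta_K$, where $K=1+4\Lambda/\varepsilon$. If $d_*\le2$, it can be chosen so that no smooth datum sufficiently close to it in $\|\cdot\|_K$ is regular on $\Delta_K$.

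{\rm(iii)} If $d_*\ge3$, then for every $K$ the data regular on $\Delta_K$ are open and dense among smooth data with respect to $\|\cdot\|_K$. Moreover, for a residual set of data in $C^1(\R)\times C^0(\R)$, with the topology of locally uniform convergence, there is a weak solution in $C^1([0,\infty)\times\R)$. It is the $C^1_{\rm loc}$ limit of the solutions for any sequence of smooth data converging to the given datum.
\end{thm}

\begin{rem}
\rm An example with $d_*=\infty$ and nonconstant speeds is
\[
\phi_{tt}-(c_1(\chi)^2\phi_x)_x+(c_2c_2')(\phi)\chi_x^2=0,\qquad
\chi_{tt}-(c_2(\phi)^2\chi_x)_x+(c_1c_1')(\chi)\phi_x^2=0,
\]
where $c_1,c_2$ lie between positive constants and $\sup c_1<\inf c_2$. If instead $c_1=c_2=c$ is not constant, the speeds cross, and the solutions with $\phi=\chi$ obey \eqref{scalar}. So (i) fails without constant multiplicity, although each speed is still constant along its own polarization.
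\end{rem}

\begin{rem}
\rm For $\mathcal L=\frac12(|u_t|^2-c(u)^2|u_x|^2)$ with nonconstant $c$, we have $d_*=n$. Thus stable blowup occurs exactly for $n\le2$, however large $\nabla c$ is. We do not know whether the density in (iii) also holds in stronger norms.
\end{rem}

\begin{rem}
\rm The bound on $v$ in \eqref{bound} is proved one family at a time. In any system, the linearly degenerate components $v_i$ therefore stay bounded up to the first singularity. Also, the functions $|v_i|$ do not depend on coordinates, and the solutions in (ii) stay near $\bar u$. The proofs of (i) and (ii) thus apply to maps into a compact manifold as well.
\end{rem}

We now describe the proof and the earlier ideas that it uses. The main estimate bounds $\int w_i^2dt$ along an $i$-characteristic by the energy. It comes from a bounded weight that decreases along characteristics. This is Alinhac's ghost weight technique \cite{Al}, which Zha \cite{Zha} used to get space-time estimates for one-dimensional quasilinear waves. Our weight is the energy that has not yet crossed the characteristic. The weighted energy is then an interaction functional of the type of Glimm \cite{Gl} and Bony \cite{Bo}, as used for \eqref{scalar} in \cite{BZ}.

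The second ingredient is the form of the self-interaction. Up to controlled terms, $v_i/|v_i|^2$ moves with velocity $a_i/2$ along characteristics, and blowup means that it reaches $0\in\R^{d_i}$. This is $d_i$ conditions on the two variables $t,x$, which explains the threshold $d_*=2$. Related phenomena are known for the two-component Hunter--Saxton system \cite{Le} and for relativistic strings \cite{JNO}. This count alone does not prove (iii), because with more than two speeds we have no differentiable dependence on the data up to a singularity. We use instead oscillating data and an averaged system, in the spirit of the theory of oscillations for semilinear systems \cite{MPT,JMR}.

Section \ref{pre} contains the structure of the equations and the weighted energy estimate. Theorem \ref{main} is proved in Section \ref{pf}.

\section{Preliminaries}\label{pre}

In this section, $C_0$ depends only on the system and $C$ may also depend on a bound for $|u|$. In the unknowns $(u,u_t,u_x)$, system \eqref{EL} is symmetric hyperbolic. We use the classical fact that such systems have unique local smooth solutions for smooth data, with finite speed of propagation \cite[Chapter 2]{Majda}. In particular, every value of $(u,v)$ is attained by some local solution.

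\begin{lem}\label{struct}
Smooth solutions satisfy $D_iv_i=Q_i(u,v)$, where $Q_i$ is a quadratic form in $v$ with smooth coefficients and
\begin{equation}\label{Q}
Q_i=-(a_i\cdot v_i)v_i+\tfrac12|v_i|^2a_i+F_i .
\end{equation}
Every monomial of $F_i$ contains a component of some $v_j$ with $j\ne i$. Hence $|F_i|\le C(w_i|v_i|+w_i^2)$.
\end{lem}

\begin{proof}
By \eqref{EL}, $(\partial_t+\mathcal A\partial_x)(u_t,u_x)$ is a quadratic form in $(u_t,u_x)$. Taking inner products with the eigenvectors gives $D_iv_i=Q_i$. It remains to compute $D_iv_i$ at a point where $v_j=0$ for all $j\ne i$.

Drop the index from $\lambda_i,r_i,D_i$, and put
\[
q=u_x,\qquad z=Du,\qquad N=\lambda g-\beta,\qquad M=\lambda^2g-2\lambda\beta-h .
\]
At the chosen point $z=0$ and $q=rv_i$. The skew part of $b$ contributes to \eqref{EL} a skew bilinear form in $(u_t,u_x)$, which vanishes there. So we may take $b=\beta$. The identity $Mr=0$ gives, at every point,
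\begin{equation}\label{vi}
v_i=r^T(hu_x-\lambda gu_t)=\lambda r^T(2Nq-gz),\qquad r^T(\partial_{u}M)r=0 .
\end{equation}
We have $\mathcal L=\frac12z\cdot gz-z\cdot Nq+\frac12q\cdot Mq$, and a variation $\varphi$ of $u$ changes $z$ by $D\varphi+(\nabla\lambda\cdot\varphi)q$. With $\pi=gz-Nq$, system \eqref{EL} therefore reads
\[
-D\pi-\lambda_x\pi+(\pi\cdot q)\nabla\lambda-(Mq-Nz)_x+\partial_u\mathcal L\big|_{z,q}=0 .
\]
Multiply this by $r^T$ at the chosen point. There $D$ annihilates all functions of $u$. The terms $(Mq)_x$ and $\partial_u\mathcal L|_{z,q}$ drop out by $r^TM=0$ and \eqref{vi}. Since $z_x=Dq+\lambda_xq$, we get
\[
r^T(2NDq-gDz)=-2\lambda_xr^TNq+(q\cdot Nq)a_i .
\]
Now multiply by $\lambda$, and use $2\lambda r^TNq=v_i$, $2\lambda q\cdot Nq=|v_i|^2$ and $\lambda_x=a_i\cdot v_i$. This gives \eqref{Q}.
\end{proof}

\begin{lem}\label{local}
If a smooth datum is not regular on $\Delta_K$, then for some $\tau\le K/\Lambda$ it has a smooth solution on $\Delta_K\cap\{t<\tau\}$ with $|u|+|v|$ unbounded. The regular data are open with respect to $\|\cdot\|_K$, and their solutions depend continuously on them in $C^1(\Delta_K)$.
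\end{lem}

\begin{proof}
By \eqref{decomp}, the equation for $D_i\partial_x^kv_i$, $k\ge1$, is linear in $\partial_x^kv$, with coefficients and source depending on $u$ and on lower derivatives of $v$. If $u,v$ are bounded, Gronwall's inequality bounds all derivatives, and the solution can be continued.

Next, let $u$ be smooth on $\Delta_K$ and let $\tilde u$ be another solution. Then
\[
(\partial_t+\lambda_i(\tilde u)\partial_x)(\tilde v_i-v_i)=Q_i(\tilde u,\tilde v)-Q_i(u,v)-(\lambda_i(\tilde u)-\lambda_i(u))\partial_xv_i .
\]
The right side and $\partial_t(\tilde u-u)$ are $O(|\tilde u-u|+|\tilde v-v|)$ while this quantity is at most $1$. Gronwall's inequality gives the remaining assertions.
\end{proof}

Set $\kappa_i=\nabla\lambda_i\cdot\sum_jr_jv_j$, which equals $\partial_x\lambda_i$ for a solution, and define
\[
P_i=2v_i\cdot Q_i+\kappa_i|v_i|^2,\qquad
W_i=r_i(Q_i+\kappa_iv_i)+\sum_{j\ne i}(\lambda_i-\lambda_j)\big((r_jv_j\cdot\nabla)r_i\big)v_i .
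\]
For smooth solutions, the chain rule gives
\begin{equation}\label{balance}
(|v_i|^2)_t+(\lambda_i|v_i|^2)_x=P_i,\qquad (r_iv_i)_t+(\lambda_ir_iv_i)_x=W_i .
\end{equation}

\begin{lem}\label{ident}
For all $(u,v)$ we have $\sum_iP_i=0$ and $\sum_iW_i=0$. Each $P_i$ has degree at most two in each $v_j$, and
\begin{equation}\label{Pbound}
\sum_i|P_i|\le C|v|\Big(\sum_{j\ne k}|v_j|^2|v_k|^2\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Multiplying \eqref{EL} by $2u_t$ shows that $|v|^2$ is a conserved density, with flux
\[
2u_t\cdot(\beta u_t-hu_x)=\sum_i\lambda_i|v_i|^2 .
\]
Thus $\sum P_i=0$. The identity $\sum W_i=0$ is $u_{xt}=u_{tx}$.

The cubic form $P_i$ vanishes when $v_i=0$. By \eqref{Q}, it also vanishes when only $v_i$ is nonzero. So each of its monomials involves two different families, and \eqref{Pbound} follows.
\end{proof}

The next lemma is the main estimate. By \eqref{balance} and Lemma \ref{ident}, it applies to smooth solutions with $e_i=|v_i|^2$. We state it more generally, since we also need it for the averaged system.

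\begin{lem}\label{flux}
Let $u$ and $e_1,\dots,e_m\ge0$ be Lipschitz on $\Delta_K\cap\{t\le\tau\}$. Put $e=\sum e_i$, $w_i=(e-e_i)^{1/2}$ and $\E=\int_{-K}^Ke(0,x)dx$. Assume that $|u_t|+|u_x|\le C_0e^{1/2}$ and
\[
\partial_te_i+\partial_x(\lambda_i(u)e_i)=p_i,\qquad \sum_ip_i=0,\qquad
\sum_i|p_i|\le Ce^{1/2}\Big(\sum_ie_iw_i^2\Big)^{1/2}.
\]
Then $|u-u(0,K)|\le C_0(K\E)^{1/2}$, and along every $i$-characteristic
\begin{equation}\label{fluxb}
\int_0^tw_i^2ds\le C\E(1+\E t),\qquad \int_0^tw_i\,ds\le C(1+\E t).
\end{equation}
\end{lem}

\begin{proof}
Let $X(t)=K-\Lambda t$. Since $\Lambda\pm\lambda_i\ge1$, the conservation law for $e$ gives
\[
\int_{-X(t)}^{X(t)}e(t,x)dx+\int_0^te(s,X(s))ds\le\E .
\]
We reach any point from $(0,K)$ by moving along the right side of $\Delta_K$ and then horizontally. The Cauchy--Schwarz inequality gives the bound on $u$.

Let $\gamma>0$ be a lower bound for the gaps between the speeds on the range of $u$. Introduce
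\[
\psi_i(t,x)=\sum_{j<i}\int_x^{X(t)}e_j\,dx'+\sum_{j>i}\int_{-X(t)}^xe_j\,dx',\qquad
\Pi(t)=\sum_j\int_0^t\!\!\int_{-X(s)}^{X(s)}|p_j|\,dx\,ds .
\]
The boundary terms have the good sign, and therefore
\begin{equation}\label{ghost}
0\le\psi_i\le\E,\qquad D_i\psi_i\le-\sum_{j\ne i}|\lambda_i-\lambda_j|e_j+\Pi'\le-\gamma w_i^2+\Pi'.
\end{equation}
Multiply the equation for $e_i$ by $\psi_i$, integrate, and sum over $i$. By \eqref{ghost},
\[
\gamma\int_0^t\!\!\int_{-X(s)}^{X(s)}\sum_ie_iw_i^2\,dx\,ds\le\E^2+2\E\Pi(t).
\]
The assumption on $p_i$ and the Cauchy--Schwarz inequality now give
\[
\Pi\le C(\E t)^{1/2}(\E^2+\E\Pi)^{1/2}\le\tfrac12(\E+\Pi)+C\E^2t .
\]
Hence $\Pi\le\E+C\E^2t$. Integrating \eqref{ghost} along the characteristic proves the first bound in \eqref{fluxb}. The second follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

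\subsection{Global existence}

Consider a smooth solution on $\Delta_K\cap\{t<\tau\}$. Lemma \ref{flux} gives the first bound in \eqref{bound}. If $a_i\equiv0$, then Lemma \ref{struct} gives
\[
|D_iv_i|\le C(w_i|v_i|+w_i^2).
\]
By \eqref{fluxb} and Gronwall's inequality,
\[
|v_i|\le e^{C(1+\E t)}\Big(\sup_{|x|\le K}|v_i(0,x)|+C\E(1+\E t)\Big).
\]
When $d_*=\infty$, this holds for every $i$. By Lemma \ref{local}, every smooth datum is regular on every $\Delta_K$. This proves (i).

\subsection{Formation of singularities}

Choose $i$ and $\bar u$ with $d_i=d_*$ and $a:=a_i(\bar u)\ne0$. Let $K=1+4\Lambda/\varepsilon$. Characteristics starting in $[0,1]$ stay in $\Delta_K$ up to time $2/\varepsilon$.

Suppose that a datum is regular on $\Delta_K$ and satisfies
\begin{equation}\label{small}
|u_0(K)-\bar u|\le\varepsilon,\qquad \E\le C\varepsilon^2 .
\end{equation}
By Lemma \ref{flux}, along an $i$-characteristic starting in $[0,1]$,
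\begin{equation}\label{small2}
|u-\bar u|\le C\varepsilon^{1/2},\qquad \int_0^{2/\varepsilon}w_i^2dt\le C\varepsilon^2,\qquad \int_0^{2/\varepsilon}w_i\,dt\le C\varepsilon^{1/2}.
\end{equation}
The last bound follows from the second one. Where $v_i\neq0$, put $Z=v_i/|v_i|^2$. Formula \eqref{Q} becomes
\begin{equation}\label{Z}
D_iZ=\tfrac12a_i(u)+O\big(w_i|Z|+w_i^2|Z|^2\big).
\end{equation}
Let $Y(s)$ be the value of $\varepsilon Z$ on the characteristic at time $s/\varepsilon$, and suppose that $|Y(0)|\le|a|$. As long as $s\le2$ and $|Y|\le3|a|$, \eqref{small2} and \eqref{Z} give
\begin{equation}\label{Y}
|Y(s)-Y(0)-sa/2|\le C\varepsilon^{1/2}\le|a|/8
\end{equation}
for small $\varepsilon$. By continuity, $Y$ is defined and satisfies \eqref{Y} on all of $[0,2]$. It never vanishes, since $v_i$ is finite.

Let $B=\{\zeta\in\R^{d_i}:\zeta\cdot a=0,\ |\zeta|\le|a|/2\}$. We claim that there is no continuous family $Y(s,\zeta)$, $\zeta\in B$, of such curves with
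\begin{equation}\label{Y0}
|Y(0,\zeta)-(\zeta-a/2)|\le|a|/8 .
\end{equation}
Indeed, regard $Y$ as a function of $y=\zeta+(s-1)a/2$. Then $y\mapsto y-Y$ maps the ball $|y|\le|a|/4$ into itself. Brouwer's theorem gives a point where $Y=0$, which is impossible.

We now choose the data. The matrix $r_i^Tg$ has rank $d_i$. So there is a smooth map $p:B\to\R^n$ with
\[
-(\lambda_ir_i^Tg)(\bar u)\,p(\zeta)=\frac{\zeta-a/2}{|\zeta-a/2|^2}.
\]
Take $\chi\in C_c^\infty((0,1))$ equal to $1$ on $[1/3,2/3]$. The data $u_0\equiv\bar u$, $u_1=\varepsilon\chi\,p(\zeta)$ satisfy \eqref{small}. By \eqref{vi}, the characteristic from $x=1/2$ has $Y(0)=\zeta-a/2$. If all these data were regular on $\Delta_K$, Lemma \ref{local} would give a continuous family, contrary to the claim. So one of them is not regular.

If $d_i\le2$, the whole family can be placed in a single solution. The set $B$ is then a point or a segment. Choose a smooth $\zeta:\R\to B$ which, for $d_i=2$, maps $[1/3,2/3]$ homeomorphically onto $B$. Set $u_0\equiv\bar u$ and $u_1=\varepsilon\chi(x)p(\zeta(x))$. For every smooth datum close enough to this one in $\|\cdot\|_K$, condition \eqref{small} holds, and \eqref{Y0} holds on the characteristics from $[1/3,2/3]$. By the claim, no such datum is regular. This proves (ii).

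\subsection{An averaged system}

From now on $d_*\ge3$. Fix $K$, a smooth datum and $0<\eta\le1$, and put $T=K/\Lambda$. After changing the datum outside $[-K,K]$, we may assume that $u_0'$ and $u_1$ have compact support. Let $v_i^0$ be its components in \eqref{decomp}. Constants may now depend on the datum, $K$ and $\eta$.

We replace $v_i^0(\alpha)$ by a cloud of values $v_i^0(\alpha)+\eta\xi$. Here $\xi$ ranges over the closed unit ball $B_i\subset\R^{d_i}$, with normalized Lebesgue measure $d\xi$. A \emph{density} is a collection $\theta=(\theta_i)$ of Lipschitz functions $\theta_i:\R\times B_i\to[0,1]$ such that
\[
\theta_i(\alpha,-\xi)=\theta_i(\alpha,\xi),\qquad \int\theta_i(\alpha,\xi)\,d\xi\ge\tfrac12 .
\]
A \emph{background} is a bounded Lipschitz function $U=(u,y_1,\dots,y_m)$ on $[0,\tau]\times\R$, where $\tau\le T$ and $y_j=(\bar v_j,S_j)\in\R^{d_j}\times\R^{d_j\times d_j}$. The entries of $y_j$ will be the first and second moments of the $j$-th cloud.

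In $Q_i$ and $\kappa_i$, replace $v_i$ by $R$. For distinct $j,k$ different from $i$, replace the factors $v_j$, $v_j\otimes v_j$ and $v_j\otimes v_k$ by $\bar v_j$, $S_j$ and $\bar v_j\otimes\bar v_k$. This gives the following equations for a \emph{particle} of the $i$-th family:
\begin{equation}\label{part}
\begin{gathered}
x'=\lambda_i(u),\qquad R'=-(a_i\cdot R)R+\tfrac12|R|^2a_i+G_iR+f_i,\qquad (\log J)'=a_i\cdot R+\sigma_i,\\
x(0)=\alpha,\qquad R(0)=v_i^0(\alpha)+\eta\xi,\qquad J(0)=1 .
\end{gathered}
\end{equation}
The coefficients $a_i,G_i,f_i,\sigma_i$ are smooth functions of $U(t,x(t))$. The characteristic $x(t)$ does not depend on $\xi$.

We solve for $R$ on the sphere $\R^{d_i}\cup\{\infty\}$, with the chordal distance. In the chart $Z=R/|R|^2$ the equation is
\[
Z'=\tfrac12a_i+G_iZ-2\frac{Z\cdot G_iZ}{|Z|^2}Z+|Z|^2f_i-2(f_i\cdot Z)Z .
\]
So the vector field is Lipschitz on the whole sphere, with norm at most $C(|a_i|+|G_i|+|f_i|)$. Define
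\[
\rho_i(\alpha,\xi)=\min_{0\le t\le\tau}\dist(R(t),\infty),\qquad \mu=J(1+|R|^2),\qquad H(R)=\frac{(1,R,R\otimes R)}{1+|R|^2}.
\]
We use $J$ and $\mu$ only for particles with $\rho_i>0$. By \eqref{part},
\begin{equation}\label{mu}
(\log\mu)'=\sigma_i+\frac{a_i\cdot R+2R\cdot G_iR+2f_i\cdot R}{1+|R|^2},
\end{equation}
which is a linear function of $H(R)$. The function $H$ is bounded, and near $\infty$ it is a smooth function of $Z$ and $Z/|Z|$. Therefore
\begin{equation}\label{H}
|H(R)-H(\tilde R)|\le C\frac{\dist(R,\tilde R)}{\dist(R,\infty)} .
\end{equation}

\begin{lem}\label{cloud}
Suppose that $\int_0^\tau(|a_i|+|G_i|+|f_i|+|\sigma_i|)dt\le A$ along the characteristic from $\alpha$. Then, with $C=C(A)$ and for all $\varepsilon>0$,
\begin{equation}\label{meas}
|\{\xi\in B_i:\rho_i(\alpha,\xi)\le\varepsilon\}|\le C\varepsilon^2 .
\end{equation}
Moreover $\int\rho_i^{-1}d\xi\le C$, $C^{-1}\le\mu\le C$, and $\int J\theta_i\,d\xi\ge C^{-1}$ for every density.
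\end{lem}

\begin{proof}
The flow maps $\Phi_t$ on the sphere are bi-Lipschitz with constant $C$. Hence the curve $\Gamma=\{\Phi_t^{-1}(\infty):0\le t\le\tau\}$ has length at most $C$, and $\rho_i\le\varepsilon$ implies $\dist(R(0),\Gamma)\le C\varepsilon$.

If $d_i\ge3$ and $\varepsilon\le1$, the corresponding $\xi$ are covered by $C/\varepsilon$ balls of radius $C\varepsilon$, which gives \eqref{meas}. If $d_i\le2$, then $a_i\equiv0$, so $\Gamma=\{\infty\}$ and $\rho_i\ge C^{-1}$. Again \eqref{meas} holds.

The bound on $\int\rho_i^{-1}d\xi$ follows from \eqref{meas}, and that on $\mu$ from \eqref{mu}. Finally $J\ge C^{-1}\rho_i^2$, so \eqref{meas} and $\int\theta_i\,d\xi\ge1/2$ give the last bound.
\end{proof}

For a density $\theta$, define $\mathcal T_\theta U=(u^+,y^+)$ by
\begin{equation}\label{T}
u^+(t,x)=u_0(x)-\int_0^t\sum_j(\lambda_jr_j\bar v_j)(s,x)\,ds,\qquad
y_i^+(t,x)=\frac{\int(R,R\otimes R)J\theta_i\,d\xi}{\int J\theta_i\,d\xi}.
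\end{equation}
The particles in the second formula are those on the $i$-characteristic through $(t,x)$. The \emph{averaged system} is the equation $U=\mathcal T_\theta U$. Its solution stays Lipschitz even when some particles pass through $\infty$.

\begin{lem}\label{avg}
For every density $\theta$, the averaged system has a solution $U^\theta$ on $[0,T]\times\R$, bounded independently of $\theta$. If $U^1$ is the solution for $\theta\equiv1$, then
\begin{equation}\label{stab}
\|U^\theta-U^1\|_{L^\infty}\le C\sup_{i,\alpha}\int|1-\theta_i|\,d\xi,
\end{equation}
with $C$ independent of $\theta$.
\end{lem}

\begin{proof}
\emph{Step 1: estimates for $\mathcal T_\theta$.} In this step constants also depend on a bound for the backgrounds. Take backgrounds $U,\tilde U$, densities $\theta,\tilde\theta$, and respective $i$-characteristics $x(s),\tilde x(s)$ starting at $\alpha,\tilde\alpha$. Put
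\[
\omega=|\alpha-\tilde\alpha|+\int_0^t|U(s,x(s))-\tilde U(s,\tilde x(s))|\,ds .
\]
For particles with the same $\xi$, Gronwall's inequality on the sphere gives
\begin{equation}\label{Rdiff}
\dist(R(s),\tilde R(s))\le C\omega,\qquad 0\le s\le t .
\end{equation}
By \eqref{mu} and \eqref{H}, we have $|\mu H(R)-\tilde\mu H(\tilde R)|\le C\omega/\rho_i$ for almost every $\xi$. Note that $\mu H(R)=J(1,R,R\otimes R)$. Integrating in $\xi$ and using Lemma \ref{cloud}, we obtain
\begin{equation}\label{ydiff}
|y_i^+(t,x(t))-\tilde y_i^+(t,\tilde x(t))|\le C\omega+C\int|\theta_i(\alpha,\xi)-\tilde\theta_i(\tilde\alpha,\xi)|\,d\xi .
\end{equation}
Similarly $|(\mu H(R))'|\le C/\rho_i$. So $y_i^+$ is bounded, and is Lipschitz along characteristics with constant $C$.

Let $\ell(t)$, $\ell_u(t)$ and $\ell^+(t)$ be the Lipschitz constants in $x$ of $U$, $u$ and $\mathcal T_\theta U$. Applying \eqref{ydiff} to two characteristics of the same background gives
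\begin{equation}\label{lip}
\ell^+(t)\le C_\theta\exp\Big(C\int_0^t\ell_u\Big)\Big(1+\int_0^t\ell\Big),\qquad |\partial_t\mathcal T_\theta U|\le C(1+\ell^+).
\end{equation}
Applying it to characteristics of $U$ and $\tilde U$ with the same endpoint gives
\begin{equation}\label{contr}
\|(\mathcal T_\theta U-\mathcal T_{\tilde\theta}\tilde U)(t)\|_{L^\infty}\le C'\int_0^t\|(U-\tilde U)(s)\|_{L^\infty}ds+C\sup_{i,\alpha}\int|\theta_i-\tilde\theta_i|\,d\xi .
\end{equation}
Here $C'$ depends on the Lipschitz constants of $U$ and $\theta$, but not on those of $\tilde U$ and $\tilde\theta$. For the component $u^+$, both estimates are immediate from \eqref{T}.

\emph{Step 2: a priori bounds.} Let $U=\mathcal T_\theta U$ on $[0,\tau]\times\R$. At each point, let $v_1,\dots,v_m$ be independent random vectors, where $v_i$ has the law of $R$ under the probability measure proportional to $J\theta_i\,d\xi$. Denote expectation by $\langle\cdot\rangle$, and put $e_i=\operatorname{tr}S_i$. Then $\bar v_i=\langle v_i\rangle$ and $e_i=\langle|v_i|^2\rangle$.

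The derivatives of $J$, $JR$ and $J|R|^2$ are $O(\mu)$, because the cubic terms cancel. We may therefore differentiate \eqref{T} along characteristics. By independence,
\begin{equation}\label{mom}
D_i\bar v_i=\langle Q_i+\kappa_iv_i\rangle-\langle\kappa_i\rangle\bar v_i,\qquad D_ie_i=\langle P_i\rangle-\langle\kappa_i\rangle e_i .
\end{equation}
Let $c=u_x-\sum r_j\bar v_j$. Since $\theta$ is even in $\xi$, we have $c=0$ at $t=0$. Also $u_t=-\sum\lambda_jr_j\bar v_j$, so
\[
\partial_x\lambda_i=\langle\kappa_i\rangle+O(|c|),\qquad D_iu=\sum_{j\ne i}(\lambda_i-\lambda_j)r_j\bar v_j+O(|c|).
\]
Using \eqref{mom} and independence again, we find
\[
(r_i\bar v_i)_t+(\lambda_ir_i\bar v_i)_x=\langle W_i\rangle+O(|c|).
\]
Sum over $i$. By Lemma \ref{ident}, $c_t=O(|c|)$, and hence $c=0$. Consequently
\begin{equation}\label{constraint}
u_x=\sum_jr_j\bar v_j,\qquad \partial_te_i+\partial_x(\lambda_ie_i)=\langle P_i\rangle .
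\end{equation}

By Lemma \ref{ident}, independence and the Cauchy--Schwarz inequality, the functions $p_i=\langle P_i\rangle$ satisfy the assumptions of Lemma \ref{flux}. Apply that lemma on all translates of $\Delta_K$. It bounds $u$, and $\int w_i^2dt$ along $i$-characteristics, independently of $\theta$ and $\tau$. Since
\[
|G_i|+|\sigma_i|\le Cw_i,\qquad |f_i|\le Cw_i^2,
\]
Lemma \ref{cloud} applies with a fixed $A$. Thus $|U|\le A_0$, with $A_0$ independent of $\theta$ and $\tau$. Now \eqref{constraint} bounds $\ell_u$. Then \eqref{lip} and Gronwall's inequality bound the Lipschitz norm of $U$ independently of $\tau$.

\emph{Step 3: existence and stability.} Suppose that a solution is known on $[0,\tau]$. For $\tau=0$ it is given by \eqref{T}. Consider its extensions to $[0,\tau+\tau']$ that are bounded by $A_0+1$ and have Lipschitz constants at most $\ell_1$ in $x$ and $\ell_2$ in $t$. Choose $\ell_1$ large, then $\ell_2$ large, and then $\tau'$ small. By \eqref{lip}, $\mathcal T_\theta$ maps this set into itself. By \eqref{contr}, it is a contraction in $L^\infty$. Step 2 shows that $\tau'$ can be chosen independently of $\tau$, so we reach time $T$.

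Finally, \eqref{stab} follows from \eqref{contr} with $U=U^1$, $\tilde U=U^\theta$, and Gronwall's inequality.
\end{proof}

We next remove the particles that come close to $\infty$. This changes the background, and hence moves the other particles. The exponent $2$ in \eqref{meas} makes that effect harmless.

\begin{lem}\label{remove}
There is a density $\theta$ such that, in the background $U^\theta$, we have $\rho_i>0$ on the support of $\theta_i$ for every $i$.
\end{lem}

\begin{proof}
Let $\rho_i^1$ be the function $\rho_i$ for the background $U^1$ on $[0,T]\times\R$. It is Lipschitz in $(\alpha,\xi)$. Take a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,2]$ and equals $1$ on $[3,\infty)$, and set
\[
\theta_i(\alpha,\xi)=\chi\big(\rho_i^1(\alpha,\xi)/\varepsilon\big)\,\chi\big(\rho_i^1(\alpha,-\xi)/\varepsilon\big).
\]
By \eqref{meas}, $\int|1-\theta_i|\,d\xi\le C\varepsilon^2$. So $\theta$ is a density for small $\varepsilon$, and \eqref{stab} gives $|U^\theta-U^1|\le C\varepsilon^2$. Since $U^1$ is Lipschitz, characteristics of the two backgrounds with the same starting point differ by at most $C\varepsilon^2$. By \eqref{Rdiff}, $|\rho_i-\rho_i^1|\le C\varepsilon^2$. All these constants are independent of $\varepsilon$. On the support of $\theta_i$ we get $\rho_i\ge2\varepsilon-C\varepsilon^2$, which is positive for small $\varepsilon$.
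\end{proof}

\subsection{Generic regularity}

Fix the density of Lemma \ref{remove} and the background $U=U^\theta=(u,y)$. Constants may now depend on them. Denote the solutions of \eqref{part} by $x_i(t,\alpha)$, $R_i(t,\alpha,\xi)$ and $J_i(t,\alpha,\xi)$, where we now allow $|\xi|<2$. We shall construct a smooth solution of \eqref{EL} that follows these particles.

\emph{Step 1: sampling the clouds.} The set $\mathcal G_i=\{(\alpha,\xi):|\xi|<2,\ \rho_i(\alpha,\xi)>0\}$ is open, and its fibre over each $\alpha$ is connected. Indeed, if $a_i\equiv0$, the fibre is the whole ball. Otherwise $d_i\ge3$, and the fibre is the ball minus a subset of a rectifiable curve. The rays from a point of the fibre that meet this subset fill a null set. So any two points of the fibre are joined in it by two segments.

The support of $\theta_i$ lies in $\mathcal G_i$. By compactness, we can divide $[-K,K]$ into finitely many closed intervals $I_l$ and choose connected open sets $O_l$ such that
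\[
\operatorname{supp}\theta_i\cap(I_l\times B_i)\subset I_l\times O_l,\qquad I_l\times\overline{O_l}\subset\mathcal G_i .
\]
Consecutive sets $O_l$ intersect, because the support has nonempty fibres. Let $\mathcal K_i$ be the compact set $\bigcup_lI_l\times\overline{O_l}$. The functions $R_i$ and $\log J_i$ are bounded and Lipschitz on $[0,T]\times\mathcal K_i$.

For every $\varepsilon_i>0$ there is a smooth function $\xi_i(\alpha)$ on $[-K,K]$, with graph in $\mathcal K_i$, such that
\begin{equation}\label{sample}
\Big|\int_I\Psi(\alpha,\xi_i(\alpha))\,d\alpha\Big|\le\varepsilon_i\|\Psi\|_{\Lip}
\quad\text{whenever}\quad\int\Psi(\alpha,\xi)\theta_i(\alpha,\xi)\,d\xi=0\ \text{ on }I .
\end{equation}
Here $I$ is any subinterval, $\Psi$ is Lipschitz on the part of $\mathcal K_i$ over $I$, and $\|\cdot\|_{\Lip}$ includes the supremum norm.

To construct $\xi_i$, divide each $I_l$ into short cells. On a cell, freeze $\alpha$ and approximate the normalized measure $\theta_i\,d\xi$ by finitely many Dirac masses in $O_l$. Let $\xi_i$ rest at these points for the corresponding fractions of the cell. Let it move smoothly between them, inside $O_l$, on a very small fraction of the cell. At the common endpoint of $I_l$ and $I_{l+1}$, let it rest in $O_l\cap O_{l+1}$. Since $\theta_i$ is Lipschitz, and $\Psi$ has a Lipschitz extension to the whole space, \eqref{sample} holds if these approximations are fine enough.

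Given a new small parameter $\varepsilon>0$, we choose $\xi_1,\dots,\xi_m$ in this order, with
\begin{equation}\label{scales}
\varepsilon_k=\varepsilon\Big(1+\sum_{j<k}\|\xi_j'\|_{L^\infty}\Big)^{-1}.
\end{equation}
This separation of scales prevents resonances between the families. The constants below are independent of $\varepsilon$ and of the functions $\xi_i$.

\emph{Step 2: the perturbed datum.} On $[-K,K]$, put $\tilde v_j^0=v_j^0+\eta\xi_j$ and define
\[
\tilde u_0'=\sum_jr_j(\tilde u_0)\tilde v_j^0,\qquad \tilde u_0(-K)=u_0(-K),\qquad \tilde u_1=-\sum_j(\lambda_jr_j)(\tilde u_0)\tilde v_j^0 .
\]
Extend this datum smoothly to $\R$. Since $\theta_j$ is even, \eqref{sample} applies to $\Psi=r_j(u_0(\alpha))\xi$. Gronwall's inequality then gives $|\tilde u_0-u_0|\le C\varepsilon$ on $[-K,K]$. Therefore
\begin{equation}\label{close}
\|(\tilde u_0-u_0,\tilde u_1-u_1)\|_K\le C_0\eta+C\varepsilon,
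\end{equation}
where $C_0$ depends only on the system.

\emph{Step 3: the perturbed solution.} Let $\tilde u$ be the smooth solution of \eqref{EL} in $\Delta_K$ with this datum, for as long as it exists. Let $\tilde x_i(t,\alpha)$ be its characteristics, and put
\[
\tilde R_i=\tilde v_i(t,\tilde x_i),\qquad \tilde J_i=\partial_\alpha\tilde x_i .
\]
Then $\partial_t\tilde R_i=Q_i(\tilde u,\tilde v)$ and $\partial_t\log\tilde J_i=\kappa_i(\tilde u,\tilde v)$. Let $\delta(t)$ be the supremum of
\[
|\tilde u-u|,\qquad |\tilde R_i(s,\alpha)-R_i(s,\alpha,\xi_i(\alpha))|,\qquad |\log\tilde J_i(s,\alpha)-\log J_i(s,\alpha,\xi_i(\alpha))|
\]
over all $i$ and over the part of $\Delta_K$ with $s\le t$. We have $\delta(0)\le C\varepsilon$. Assume that $\delta(t)\le1$. Then $\tilde u$, $\tilde v$ and $\tilde J_i^{\pm1}$ are bounded, and $|\tilde x_i-x_i|\le C\delta$.

Fix an $i$-characteristic $s\mapsto\gamma(s)$ of $\tilde u$, and write $F(R)=(R,R\otimes R)$. We claim that, for $j\ne i$ and every Lipschitz function $\varphi$ on $[0,t]$,
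\begin{equation}\label{single}
\Big|\int_0^t\varphi(s)\big(F(\tilde v_j)-y_j\big)(s,\gamma(s))\,ds\Big|\le C\|\varphi\|_{L^\infty}\int_0^t\delta\,ds+C\varepsilon_j\|\varphi\|_{\Lip}.
\end{equation}
Define $\alpha_j(s)$ by $\tilde x_j(s,\alpha_j(s))=\gamma(s)$. Then $\alpha_j'=(\lambda_i-\lambda_j)(\tilde u)/\tilde J_j$, so $\alpha_j$ is monotone and bi-Lipschitz with constant $C$. Let $s=s(\alpha)$ be its inverse, and set
\[
\Psi(\alpha,\xi)=\varphi(s)\,\frac{\big(F(R_j(s,\alpha,\xi))-y_j(s,x_j(s,\alpha))\big)J_j(s,\alpha,\xi)}{|\lambda_i-\lambda_j|(\tilde u(s,\gamma(s)))}.
\]
Change variables from $s$ to $\alpha$. The integral in \eqref{single} becomes $\int\Psi(\alpha,\xi_j(\alpha))\,d\alpha$, up to an error of at most $C\|\varphi\|_{L^\infty}\int_0^t\delta$. By \eqref{T}, $\int\Psi\theta_j\,d\xi=0$. Also $\|\Psi\|_{\Lip}\le C\|\varphi\|_{\Lip}$. So \eqref{sample} proves the claim.

Next let $j<k$, both different from $i$, and put $\hat R_j(s)=R_j(s,\alpha_j(s),\xi_j(\alpha_j(s)))$. Along $\gamma$,
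\[
\tilde v_j\otimes\tilde v_k-\bar v_j\otimes\bar v_k=\hat R_j\otimes(\tilde v_k-\bar v_k)+(\tilde v_j-\bar v_j)\otimes\bar v_k+O(\delta).
\]
Here $|\hat R_j|\le C$, $\|\hat R_j\|_{\Lip}\le C(1+\|\xi_j'\|_{L^\infty})$ and $\|\bar v_k\|_{\Lip}\le C$. Apply \eqref{single} to the first two terms and use \eqref{scales}. This gives
\begin{equation}\label{double}
\Big|\int_0^t\varphi\,(\tilde v_j\otimes\tilde v_k-\bar v_j\otimes\bar v_k)\,ds\Big|\le C\|\varphi\|_{\Lip}\Big(\varepsilon+\int_0^t\delta\,ds\Big).
\end{equation}

Now let $\gamma=\tilde x_i(\cdot,\alpha)$, and subtract \eqref{part} from the equations for $\tilde R_i$ and $\log\tilde J_i$. With errors $O(\delta)$, we may replace $\tilde u$ by $u$, replace $\tilde R_i$ by $R_i(s,\alpha,\xi_i(\alpha))$, and evaluate $U$ on $\gamma$ instead of on $x_i(\cdot,\alpha)$. By the definition of \eqref{part}, the remaining terms have the form of the integrands in \eqref{single} and \eqref{double}. Their coefficients $\varphi$ are smooth functions of $u(s,\gamma(s))$ and $R_i(s,\alpha,\xi_i(\alpha))$. Since $\alpha$ is fixed, $\|\varphi\|_{\Lip}\le C$.

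Similarly, by \eqref{T} and \eqref{constraint},
\[
\frac{d}{ds}(\tilde u-u)(s,\gamma(s))=\sum_{j\ne i}\big((\lambda_i-\lambda_j)r_j\big)(u)\,(\tilde v_j-\bar v_j)+O(\delta),
\]
and \eqref{single} applies to the sum. Altogether,
\[
\delta(t)\le C\varepsilon+C\int_0^t\delta(s)\,ds .
\]
For small $\varepsilon$ this gives $\delta\le1/2$, which closes the bootstrap. By Lemma \ref{local}, $(\tilde u_0,\tilde u_1)$ is regular on $\Delta_K$.

\emph{Step 4: conclusion.} In \eqref{close}, take first $\eta$ and then $\varepsilon$ small. This shows that the data regular on $\Delta_K$ are dense. They are open by Lemma \ref{local}.

For positive integers $K,l$, let $\mathcal O_{K,l}$ be the union of all open sets $\mathcal U\subset C^1(\R)\times C^0(\R)$ with the following property: all smooth data in $\mathcal U$ are regular on $\Delta_K$, and any two of their solutions differ by at most $1/l$ in $C^1(\Delta_K)$. By Lemma \ref{local}, $\mathcal O_{K,l}$ contains every datum that is regular on some $\Delta_{K'}$ with $K'\ge K$. Hence it is open and dense, and $\bigcap_{K,l}\mathcal O_{K,l}$ is residual.

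For a datum in this intersection, the solutions for any sequence of smooth approximations form a Cauchy sequence in every $C^1(\Delta_K)$. The limit does not depend on the sequence. It solves \eqref{EL} in the sense of distributions, since \eqref{EL} is in divergence form. This proves (iii) and completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{AH} G. Al\`i, J. K. Hunter, Diffractive nonlinear geometrical optics for variational wave equations and the Einstein equations, Comm. Pure Appl. Math. 60 (2007) 1522--1557.

\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001) 597--618.

\bibitem{Bo} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (1987).

\bibitem{BC} A. Bressan, G. Chen, Generic regularity of conservative solutions to a nonlinear wave equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017) 335--354.

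\bibitem{BZ} A. Bressan, Y. Zheng, Conservative solutions to a nonlinear variational wave equation, Comm. Math. Phys. 266 (2006) 471--497.

\bibitem{CCS} H. Cai, G. Chen, Y. Shen, Lipschitz optimal transport metric for a wave system modeling nematic liquid crystals, arXiv:2304.11535.

\bibitem{CZ} G. Chen, Y. Zheng, Singularity and existence to a wave system of nematic liquid crystals, arXiv:1207.5190.

\bibitem{GLTY} M. Gao, Y. Lu, F. Tao, H. Yin, A counterexample to 3D Majda conjecture, arXiv:2612.36492.

\bibitem{GHZ} R. T. Glassey, J. K. Hunter, Y. Zheng, Singularities of a variational wave equation, J. Differential Equations 129 (1996) 49--78.

\bibitem{Gl} J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, Comm. Pure Appl. Math. 18 (1965) 697--715.

\bibitem{Gu} C. H. Gu, On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space, Comm. Pure Appl. Math. 33 (1980) 727--737.

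\bibitem{HS} J. K. Hunter, R. Saxton, Dynamics of director fields, SIAM J. Appl. Math. 51 (1991) 1498--1521.

\bibitem{JNO} R. L. Jerrard, M. Novaga, G. Orlandi, On the regularity of timelike extremal surfaces, Commun. Contemp. Math. 17 (2015).

\bibitem{JMR} J.-L. Joly, G. M\'etivier, J. Rauch, Trilinear compensated compactness and nonlinear geometric optics, Ann. of Math. 142 (1995) 121--169.

\bibitem{Le} J. Lenells, Spheres, K\"ahler geometry, and the Hunter--Saxton system, arXiv:1108.2727.

\bibitem{Majda} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, New York, 1984.

\bibitem{MPT} D. McLaughlin, G. Papanicolaou, L. Tartar, Weak limits of semilinear hyperbolic systems with oscillating data, in: Macroscopic Modelling of Turbulent Flows, Lecture Notes in Phys. 230, Springer, 1985.

\bibitem{S1} Y. Sugiyama, Large data global well-posedness for a one-dimensional quasilinear wave equation, arXiv:2605.01814.

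\bibitem{S2} Y. Sugiyama, Formation of singularities for a family of one-dimensional quasilinear wave equations beyond the variational case, arXiv:2606.23605.

\bibitem{Zha} D. Zha, On one-dimension quasilinear wave equations with null conditions, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{ZZ} P. Zhang, Y. Zheng, Energy conservative solutions to a one-dimensional full variational wave system, Comm. Pure Appl. Math. 65 (2012) 683--726.

\end{thebibliography}

\end{document}
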